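\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf Completeness of Self-Similar Exponential Approximants
in Extrapolation and Forecasting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{abstract}
Nested exponentials with constant, order-dependent controllers are
proved to approximate as well as polynomials do. On a compact interval
of the positive axis, every polynomial of degree $m$ is reproduced with
relative error $e^{-m}$ by $O(m)$ nested exponentials. On the unit
interval, the closure of the approximants is found exactly. It follows
that the controllers can be chosen from the data so as to approach,
within a factor of two, the smallest worst-case error attainable by any
method. The approximants then converge on the whole interval for every
quasianalytic class. Error bounds are derived for Borel-summable series,
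with no Stieltjes assumption, and for forecasts of analytic time series.
\end{abstract}

\section{Introduction}

A function often has to be recovered on a whole interval from some terms
of its expansion at one end, or from some of its values in the past.
Yukalov [1] proposed to treat both tasks with one formula, the
{\it self-similar exponential approximant} [2,3]
\begin{equation}
\label{1}
\varphi_k^*(x)=\exp\bigl(c_1x\,\exp\bigl(c_2x\ldots\exp(c_kx)
\ldots\bigr)\bigr)\;,\qquad 0\le x\le1\;,
\end{equation}
whose {\it controllers} $c_n$ he obtained from a cost functional. That
derivation is heuristic and gives no error estimate. With the $c_n$ fixed
by matching the series, Eq.~(\ref{1}) is the continued exponential of
Bender and Vinson [4], which has been tested numerically on many series
[5,6]. The rigorous theory [7--10] supplies convergence tests for a
given sequence $c_n$. Its prototype is Euler's result that, for $c_n=-1$
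and $x>0$, convergence holds exactly when $x\le e$. Such tests do not say
which functions can be reached. Approximation theorems for deep narrow
networks [11] do not say it either, since they use several neurons per
layer and adjustable weights, whereas Eq.~(\ref{1}) passes one number from
level to level and has one parameter per level. I know of no published
density theorem for these approximants, and of no published proof that
they can sum general divergent series. This paper settles the following
questions:

\vskip 2mm
(1) Do the approximants with the controllers of Ref.~[1] converge to the
sought function?

\vskip 2mm
(2) How many nested exponentials are needed to do the work of a
polynomial of degree $m$?

\vskip 2mm
(3) Which functions are uniform limits of the expressions (\ref{1})?

\vskip 2mm
(4) For which classes of asymptotic series can the controllers be chosen
so as to give convergence, and how close is the error to the best
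possible one?

\vskip 2mm
(5) What accuracy can be guaranteed for forecasts?

\vskip 2mm
The main results are Theorems 1 and 2, which answer the second and third
questions. Their proof draws on three known ideas: the delay of stability
loss in slowly varying analytic systems [12,13], Lindel\"of's integral
for alternating sums [14], and the link between polynomial approximation
and the steering of a family of linear systems by one input [15]. The
forms needed here are proved below. The applications combine Theorem 1
with classical tools of optimal recovery [16] and analytic continuation
[17].

\section{Approximation, Extrapolation, and Forecasting}

Let the sought function be divided by its zero-order term. We then deal
with a positive {\it dimensionless function} on $[0,1]$, with the
expansion $\varphi(x)\simeq\sum_n b_nx^n$, where $b_0=1$. The letters
$C$ and $c$ denote positive constants that may change from line to line
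and do not depend on the approximation orders.

Consider first the prescription of Ref.~[1], which for nonzero $b_n$ is
$$
c_n(x)=\frac{b_n}{b_{n-1}}\;\frac{1}{n(1+b_n^2x^{2n})}\;.
$$
Suppose that $|b_n/b_{n-1}|\le Bn$. For $x\le1/(eB)$, induction from the
innermost level shows that the argument of every exponential in
Eq.~(\ref{1}) has modulus at most one. Expanding the two outer levels
gives $\ln\varphi_k^*=b_1x+b_2x^2/2+O(x^3)$, uniformly in $k\ge2$. Hence
\begin{equation}
\label{2}
\ln\varphi_k^*(x)-\ln\varphi(x)=\tfrac12\,(b_1^2-b_2)\,x^2+O(x^3)\;,
\end{equation}
again uniformly in $k$. Unless $b_2=b_1^2$, these approximants do not
converge to $\varphi$. They fail for $e^x$ and for the Euler series
$b_n=(-1)^nn!$.

We therefore keep the nested form, and allow the controllers to be
constants that depend on the order. It is convenient to work with the
logarithm of the approximant and to include a prefactor,
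\begin{equation}
\label{3}
Y_k(z)\equiv c_0+c_1z\,\exp\bigl(c_2z\ldots\exp(c_kz)\ldots\bigr)\;.
\end{equation}
We call $k$ the {\it depth}. Put $z=e^\sigma$, with
$\sigma\in I\equiv[-\ell,\ell]$ and $\ell\ge1$. If $c_{j+2}=-e^{s_j}$
and $k=K+1$, then $Y_k=c_0+c_1ze^{-T_0}$, where the {\it tower} $T_j$ is
defined by
\begin{equation}
\label{4}
T_j=\exp(s_j+\sigma-T_{j+1})\qquad(0\le j<K)\;,\qquad T_K=0\;.
\end{equation}
The map $T\mapsto\zeta e^{-T}$ has the fixed point $W(\zeta)$, where $W$
is the principal Lambert function, $We^W=\zeta$. For $\zeta>e$ this
point is unstable, so that small changes of deep controllers are
amplified on the way out. The plan is to hold the tower near the unstable
point for all $\sigma\in I$ at once, and to use the amplification for
steering.

\vskip 2mm
The first step is to hold the tower. Fix $Q\ge1$, let $0<y\le Q$, and let
$L$ be large. In this step the constants depend only on $Q$. On the
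half-plane ${\rm Re}\,t>-L/2$, put
$$
\zeta(t)\equiv\frac{y}{1+t/L}\;,\qquad v(t)\equiv W(\zeta(t))\;.
$$
Here ${\rm Re}\,\zeta>0$ and $|\zeta|\le2Q$. In the identity
$\arg v+{\rm Im}\,v=\arg\zeta$, the two terms on the left have the same
sign. Thus $|\arg v|<\pi/2$ and $|v|=|\zeta|e^{-{\rm Re}\,v}\le2Q$. From
$v'/v=-1/[(1+v)(L+t)]$ we also get $|v'|\le2/L$ and $|v'/v|\le2/L$.

We seek a solution $V=v+h$ of $V(t)=\zeta(t)e^{-V(t+1)}$, with $h$ in the
Banach space of bounded holomorphic functions on the half-plane that are
real on the real axis. The equation is ${\cal L}h={\cal N}(h)$, where
\begin{align*}
{\cal L}h(t)&\equiv h(t)+v(t)h(t+1)\;,\\
{\cal N}(h)(t)&\equiv v(t)\left[e^{v(t)-v(t+1)-h(t+1)}-1+h(t+1)\right]\;.
\end{align*}
To invert ${\cal L}$, introduce the Lindel\"of integral
$$
{\cal S}h(t)\equiv\frac{1}{2i}\int_{1/2-i\infty}^{1/2+i\infty}
v(t)^s\,h(t+s)\,\frac{ds}{\sin\pi s}\;.
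$$
On the contour, $|v^s/\sin\pi s|\le Ce^{-\pi|{\rm Im}\,s|/2}$. So
${\cal S}$ maps the space into itself, with norm at most $C$. In
$v(t)\,{\cal S}h(t+1)$, replace $v(t+1)^s$ by $v(t)^s$. Since
$|v'/v|\le2/L$, the change is at most $C\|h\|/L$. After the replacement,
the expression is minus the integral defining ${\cal S}h(t)$, taken along
${\rm Re}\,s=3/2$. The residue at $s=1$ then gives
$$
{\cal LS}h(t)=v(t)h(t+1)+O(\|h\|/L)\;.
$$
Consequently $\|{\cal L}(1-{\cal S})-1\|\le C/L$, and for large $L$ the
operator ${\cal L}$ has a right inverse ${\cal G}$ with
$\|{\cal G}\|\le C$. We have $\|{\cal N}(0)\|\le C/L$, and on a ball
$\|h\|\le\varepsilon\le1$ the Lipschitz constant of ${\cal N}$ is at most
$C(\varepsilon+1/L)$. Hence ${\cal GN}$ is a contraction of a ball of
radius $O(1/L)$, and its fixed point solves the equation.

At the integers, the values $V_j\equiv V(j)$ are real, and the equation
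shows that $0<V_j\le\zeta(j)$. Let $T_j$ satisfy the same recursion for
$i\le j<K$, where $i\ge0$ and $T_K=0$. The function $e^{-T}$ is
$1$-Lipschitz for $T\ge0$, so that
$$
|T_i-V_i|\le\prod_{j=i}^K\zeta(j)\le\frac{(QL)^{K-i+1}}{(K-i+1)!}\;.
$$
Using $p!\ge(p/e)^p$, we obtain the following statement.

\vskip 2mm
{\bf Lemma 1.} {\it For every $Q\ge1$ there are $L_0$ and $C$ such that,
for $L\ge L_0$ and $0<y\le Q$, the recursion $V_j=\zeta(j)e^{-V_{j+1}}$,
$j>-L/2$, has a positive solution with $|V_j-W(\zeta(j))|\le C/L$. A
tower that obeys this recursion for $i\le j<K$, with $i\ge0$, $T_K=0$,
and $K-i\ge e^2QL$, satisfies $|T_i-V_i|\le e^{-(K-i)}$.}

\vskip 2mm
The second step is the linear steering problem. From now on, set
\begin{equation}
\label{5}
r\equiv10^6\ell\;,\qquad\lambda\equiv10r\;,\qquad d\equiv\lambda/\ell\;.
\end{equation}
Let $n$ be a positive integer. Let $w(t,\sigma)$ be holomorphic for
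$|t|\le3nd$, $|\sigma|\le r$, be real for real arguments, and satisfy
\begin{equation}
\label{6}
\frac{|\sigma|}{3\lambda}\le|w(t,\sigma)|\le\frac{2|\sigma|}{\lambda}\;.
\end{equation}
We wish to expand a function $G(\sigma)$, holomorphic for $|\sigma|\le r$
and real on the real axis, in the {\it responses}
$$
R_0\equiv1\;,\qquad
R_i(\sigma)\equiv\prod_{j=0}^{i-1}\bigl[1+w(j,\sigma)\bigr]\;.
$$
Write $\|G\|$ for the maximum of $|G|$ on the disk. On holomorphic
functions $F(t,\sigma)$, define the operators
\begin{align*}
EF&\equiv F(t,0)\;,&
\Delta F&\equiv F(t+1,\sigma)-F(t,\sigma)\;,\\
ZF&\equiv\frac{F(t-1,\sigma)-F(t-1,0)}{w(t-1,\sigma)}\;,&
AF&\equiv w(t,\sigma)F(t+1,\sigma)+\Delta F\;.
\end{align*}
They satisfy $F=EF+AZF-\Delta ZF$. Therefore
\begin{equation}
\label{7}
A^qF=A^qEF+A^{q+1}(ZF)+A^q(-\Delta ZF)\;.
\end{equation}
Start from $F=G$ and $q=0$, and apply Eq.~(\ref{7}) repeatedly to its last
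two terms. After $n$ rounds,
\begin{equation}
\label{8}
G=\sum_{|\omega|<n}A^{q(\omega)}E\,\omega G
+\sum_{|\omega|=n}A^{q(\omega)}\omega G\;.
\end{equation}
Here $\omega$ runs over the words in the two letters $Z$ and $-\Delta Z$,
$|\omega|$ is the length of a word, and $q(\omega)$ is the number of its
letters of the first kind.

By the Schwarz lemma and Eq.~(\ref{6}), the operator $Z$ multiplies the
maximum modulus by at most $6\lambda/r$, while the radius of the $t$-disk
decreases by one. By Cauchy's estimate, $\Delta$ multiplies the maximum
modulus by at most $1/d$, if the radius is decreased by $d+1$. For
$\sigma\in I$ we have $|w|\le2/d$, so there $A$ multiplies it by at most
$3/d$, with the same decrease. No term of Eq.~(\ref{8}) uses up more than
$n(d+2)\le3nd$ of the radius, and we may put $t=0$. For $\sigma\in I$,
the second sum is then bounded by
$$
\left[\frac{6\lambda}{r}\left(\frac3d+\frac1d\right)\right]^n\|G\|
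=\left(\frac{24\ell}{r}\right)^n\|G\|\;.
$$
Since $(A+1)F=(1+w)F(t+1,\sigma)$, the terms of the first sum are
$$
A^qE\,\omega G\,\big|_{t=0}=\sum_{i=0}^q(-1)^{q-i}\binom qi\,
(\omega G)(i,0)\,R_i(\sigma)\;.
$$
For the words of length $p$, the moduli of all these coefficients add up
to at most $[(6\lambda/r)(2+1/d)]^p\|G\|\le\lambda^p\|G\|$. Summation over
$p<n$ completes the step.

\vskip 2mm
{\bf Lemma 2.} {\it Under condition (\ref{6}), there are real numbers
$\beta_i$, linear in $G$, such that}
$$
\sum_{i=0}^{n-1}|\beta_i|\le\lambda^n\|G\|\;,\qquad
\max_{\sigma\in I}\Bigl|G-\sum_{i=0}^{n-1}\beta_iR_i\Bigr|
\le\left(\frac{24\ell}{r}\right)^n\|G\|\;.
$$

\vskip 2mm
The third step is to steer the nonlinear tower. Let ${\cal B}$ be the
disk $|v-\lambda|\le\lambda/2$. Let the {\it target} $g(\sigma)$ be
holomorphic for $|\sigma|\le r$, real on the real axis, and take values in
${\cal B}$. For large $n$, put
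$$
L\equiv30nd\;,\qquad s(t)\equiv\lambda+\ln\lambda-\ln(1+t/L)\;,\qquad
D\equiv\lambda^{n+1}(2/\lambda)^{4n}\;.
$$
Note that $D\le e^{-n}$. We shall take $s_j=s(j)+u_j$ in Eq.~(\ref{4}),
with small real {\it corrections} $u_j$. Read from the outside inwards,
that recursion is $T_{j+1}=\Phi_j(T_j)+u_j$, where
$$
\Phi_t(v)\equiv s(t)+\sigma-\ln v
=\lambda+\sigma-\ln(1+t/L)-\ln(v/\lambda)\;.
$$
For $|t|\le L/2$, $|\sigma|\le r$, and $v\in{\cal B}$,
\begin{equation}
\label{9}
|\Phi_t(v)-\lambda-\sigma|<2\;,\qquad|\Phi_t'(v)|\le2/\lambda\;.
\end{equation}
So $\Phi_t+u$ is a contraction of ${\cal B}$ into itself whenever
$|u|\le1$.

Define the {\it reference orbit}
$$
U(t,\sigma)\equiv\Phi_{t-1}\circ\Phi_{t-2}\circ\cdots\circ
\Phi_{t-8n}(\lambda)\;.
$$
It is holomorphic for $|t|\le7nd$, $|\sigma|\le r$, because
$7nd+8n\le L/2$. If the starting value $\lambda$ is replaced by any other
point of ${\cal B}$, the result changes by at most
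$\lambda(2/\lambda)^{8n}\le D^2$. In particular, with
$U_j\equiv U(j,\sigma)$,
\begin{equation}
\label{10}
|U_{j+1}-\Phi_j(U_j)|\le D^2\qquad(0\le j<5n)\;.
\end{equation}
For $\sigma\in I$, apply Lemma 1 with $y=\lambda e^{\lambda+\sigma}$ and
$Q=\lambda e^{\lambda+\ell}$. Then $\zeta(j)=e^{s(j)+\sigma}$ and
$V_{j+1}=\Phi_j(V_j)$. The function $W+\ln W$ has derivative greater than
one, so $|W(\zeta(-3n))-\lambda|\le\ell+1$. Thus $V_{-3n}\in{\cal B}$ for
large $n$, and
\begin{equation}
\label{11}
|U_{5n}-V_{5n}|\le D^2\qquad(\sigma\in I)\;.
\end{equation}

Now take
$$
G\equiv\Phi_{4n-1}\circ\cdots\circ\Phi_0(g)-U_{4n}\;,\qquad
w(t,\sigma)\equiv\frac{U(4n+t,\sigma)}{U(4n+t,0)}-1\;.
$$
Both terms of $G$ are images of points of ${\cal B}$ under the same $4n$
contractions. Hence $\|G\|\le\lambda(2/\lambda)^{4n}$. By Eq.~(\ref{9})
and the Schwarz lemma,
$|U(t,\sigma)-U(t,0)-\sigma|\le4|\sigma|/r\le|\sigma|/2$, and also
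$|U(t,0)-\lambda|<2$. So condition (\ref{6}) holds. With the numbers
$\beta_i$ of Lemma 2, choose
\begin{equation}
\label{12}
u_{4n-1+i}\equiv(-1)^{i+1}\beta_i\prod_{j=4n}^{4n+i-1}\frac1{U(j,0)}
\qquad(0\le i<n)\;,
\end{equation}
and let all other $u_j$ vanish. Then $\sum_j|u_j|\le\lambda^n\|G\|\le D$.

For $\sigma\in I$, follow the target inwards by $g_0\equiv g$ and
$g_{j+1}\equiv\Phi_j(g_j)+u_j$, up to $j=5n$. All these values are real
and lie in ${\cal B}$. The deviations $\delta_j\equiv g_j-U_j$ start from
$\delta_{4n}=G+u_{4n-1}$. By Eqs.~(\ref{9}) and (\ref{10}),
$|\delta_{j+1}|\le|u_j|+|\delta_j|/2+D^2$, whence $|\delta_j|\le3D$ for
$4n\le j\le5n$. Taylor's formula for the logarithm then gives
$$
\delta_{j+1}=u_j-\frac{\delta_j}{U_j}+e_j\;,\qquad
|e_j|\le\frac{2\delta_j^2}{\lambda^2}+D^2\le2D^2\;.
$$
Solving this recursion, and using Eq.~(\ref{12}) and
$U_j\ge\lambda/2\ge2$, we find
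$$
\left|\delta_{5n}-\frac{(-1)^n}{U_{4n}\cdots U_{5n-1}}
\Bigl(G-\sum_{i=0}^{n-1}\beta_iR_i\Bigr)\right|\le4D^2\;.
$$

Take any $K\ge5n+e^2QL$. The threshold here is $O(n)$. Since $u_j=0$ for
$j\ge5n$, Lemma 1 yields
$|T_{5n}-V_{5n}|\le e^{-e^2QL}\le\lambda^{-6n}\le D^2$. Combining this
with Eq.~(\ref{11}) and Lemma 2,
$$
|T_{5n}-g_{5n}|\le\lambda\left(\frac{24\ell}{r}\right)^n
\left(\frac2\lambda\right)^{5n}+6D^2\;.
$$
By the choice (\ref{5}), for large $n$,
\begin{equation}
\label{13}
(3\lambda)^{5n}|T_{5n}-g_{5n}|\le
\lambda\left(\frac{6^5\cdot24\,\ell}{r}\right)^n
+6\lambda^2\left(\frac{3^5\cdot2^8}{\lambda}\right)^n
\le\frac{7\lambda^2}{5^n}\le e^{-n}\;.
\end{equation}
The sequences $T_j$ and $g_j$ obey the same recursion, and
$0<g_j\le3\lambda/2$. Therefore
$$
|T_j-g_j|=g_j\left|e^{g_{j+1}-T_{j+1}}-1\right|
\le3\lambda\,|T_{j+1}-g_{j+1}|\;,
$$
provided that the last difference is at most one. Equation (\ref{13})
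guarantees this at every stage of the induction from $j=5n-1$ down to
$j=0$. We conclude that
\begin{equation}
\label{14}
|T_0(\sigma)-g(\sigma)|\le e^{-n}\qquad(\sigma\in I)\;.
\end{equation}

It remains to turn a polynomial into a target. Let
$J\subset[e^{-\ell},e^\ell]$ be a nondegenerate compact interval, and let
$P$ be a real polynomial of degree at most $m$ with $|P|\le1$ on $J$.
Bernstein's inequality [18] bounds $P$ by $C_1^m$ on the disk
$|z|\le e^r$, where $C_1$ depends only on $J$ and $r$. Put
$$
\Lambda\equiv2C_1^m\;,\qquad
g(\sigma)\equiv\lambda+\sigma-\ln\bigl[1+P(e^\sigma)/\Lambda\bigr]\;,
\qquad c_0\equiv-\Lambda\;,\qquad c_1\equiv\Lambda e^\lambda\;.
$$
Then $|g-\lambda|\le r+1$ for $|\sigma|\le r$, so $g$ is an admissible
target, and $c_0+c_1ze^{-g}=P(z)$. By Eq.~(\ref{14}), on $J$,
$$
|Y_k-P|=(\Lambda+P)\,|e^{g-T_0}-1|\le3\Lambda e^{-n}\;.
$$
This is at most $e^{-m}$ when $n$ is a large enough fixed multiple of
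$m$. All the operations are continuous in $P$. Multiplying $c_0$ and
$c_1$ by a constant $H$, we arrive at the main result.

\vskip 2mm
{\bf Theorem 1.} {\it For every compact interval $J\subset(0,\infty)$
there is a constant $C$ with the following property. Let $m\ge1$,
$k\ge Cm$, and let $P$ be a real polynomial of degree at most $m$ with
$|P|\le H$ on $J$. Then there are real constants $c_0,\ldots,c_k$,
depending continuously on $P$, such that
\begin{equation}
\label{15}
\max_{z\in J}|Y_k(z)-P(z)|\le He^{-m}\;.
\end{equation}
The inner controllers have the form
$c_{j+2}=-\kappa\,e^{u_j}/(j+L)$, where $|u_j|\le e^{-m}$ and the
positive numbers $\kappa$ and $L$ depend only on $m$ and $J$.}

\vskip 2mm
So the $1/n$ damping of Ref.~[1] survives, but with its origin shifted in
proportion to the order. The linear order of the depth cannot be lowered
for any continuous choice of controllers, by the standard argument of
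Ref.~[19]. The polynomials of degree at most $m$ with $\max_J|P|=H$ form
an $m$-dimensional sphere. If $k<m$, the Borsuk--Ulam theorem gives a
pair $\pm P$ with the same $k+1$ controllers, and for one of the two the
error is at least $H$.

\vskip 2mm
Let us return to the literal form (\ref{1}), on an interval that includes
the origin. Every such approximant equals one at $x=0$, and lies on the
side of one prescribed by the sign of $c_1$. Uniform limits inherit these
properties. Conversely, let $\varphi$ be continuous, with $\varphi(0)=1$
and either $\varphi\ge1$ or $0\le\varphi\le1$. Replacing $\varphi$ by
$\max(\varphi,\varepsilon)$, we may assume that it is positive. Since the
sign of $c_1$ is free, it suffices to approximate $h\equiv|\ln\varphi|$.
As $h(0)=0$, this function is the uniform limit of $x\,b(x)$ as
$\varepsilon\to0$, where
$b(x)\equiv\varepsilon+h(x)/(x+\varepsilon)>0$.

Fix $\varepsilon$, then $B>\max b$, and then a small $\delta>0$. By the
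Weierstrass theorem and Theorem 1, some $Y_k$ is as close as we wish, on
$[\delta,1]$, to the continuous function $\ln[x/\ln(B/b(x))]$. Then
$$
Bx\exp\left(-x\,e^{-Y_k(x)}\right)
$$
is as close as we wish to $x\,b(x)$ on $[\delta,1]$. On $[0,\delta]$ both
functions lie between $0$ and $B\delta$. The displayed expression is the
logarithm of an approximant (\ref{1}), with the controllers
$B,\,-e^{-c_0},\,-c_1,\,c_2,\ldots,c_k$. This determines the closure.

\vskip 2mm
{\bf Theorem 2.} {\it A function $\varphi$ is a uniform limit on $[0,1]$
of approximants (\ref{1}) with real constant controllers if and only if
it is continuous, $\varphi(0)=1$, and either $\varphi\ge1$ everywhere or
$0\le\varphi\le1$ everywhere.}

\vskip 2mm
We now pass from approximating a known function to recovering an unknown
one. Shifting the origin removes the restriction found in Theorem 2, so
we use the {\it shifted approximant}
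\begin{equation}
\label{16}
\varphi_k^*(x)\equiv\exp Y_k\!\left(\frac{1+x}{2}\right)\;.
\end{equation}
Its error is measured by $\|\ln\varphi_k^*-\ln\varphi\|$, the norm from
now on being the maximum over $[0,1]$. Suppose that $\varphi$ belongs to
a known class ${\cal K}$ of positive continuous functions with
$\|\ln\varphi\|\le H$. The {\it data} may be coefficients of the series
or values at past times, given exactly or within tolerances. Define
$$
\rho\equiv\tfrac12\sup\|\ln\varphi-\ln\tilde\varphi\|\;,\qquad
E_m\equiv\sup_{\varphi\in{\cal K}}\;\min_{\deg P\le m}
\|\ln\varphi-P\|\;,
$$
where the first supremum is over the pairs in ${\cal K}$ that are
compatible with the same data. No method can tell such a pair apart, so
every method has worst-case error at least $\rho$ [16]. Given the data,
take any compatible $\tilde\varphi\in{\cal K}$ and the polynomial $P$ of
degree at most $m$ nearest to $\ln\tilde\varphi$. Then $\|P\|\le2H$, and
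Theorem 1 with $J=[1/2,1]$ converts $P$ into controllers. The triangle
inequality bounds the error by $2\rho+E_m+2He^{-m}$.

Suppose further that ${\cal K}$ is compact in $C^\infty[0,1]$ and that
the data are $b_0,\ldots,b_{N-1}$. Then $E_m\to0$, by equicontinuity. The
quantity $\rho=\rho_N$ does not increase with $N$. If it stayed above a
positive number, a convergent subsequence of nearly extremal pairs would
give two different members with the same series. Conversely, if two such
members exist, no method converges for both. We have proved the following.

\vskip 2mm
{\bf Theorem 3.} {\it For every such class and every $m\ge1$, the
controllers of an approximant (\ref{16}) of depth $O(m)$ can be chosen
from the data so that, for all $\varphi\in{\cal K}$,
\begin{equation}
\label{17}
\|\ln\varphi_k^*-\ln\varphi\|\le2\rho+E_m+2He^{-m}\;,
\end{equation}
while no method has worst-case error below $\rho$. If ${\cal K}$ is
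compact in $C^\infty[0,1]$, the data are the first $N$ coefficients, and
$m=N$, then these approximants converge to $\varphi$ for all
$\varphi\in{\cal K}$ if and only if different members of ${\cal K}$ have
different series.}

\vskip 2mm
For example, let ${\cal K}$ be defined by $\varphi(0)=1$ and
$\|(\ln\varphi)^{(j)}\|\le M_j$ for all $j$, where $M_j$ is
logarithmically convex and $\sum_jM_j/M_{j+1}=\infty$. By the
Denjoy--Carleman theorem [20], the members of this {\it quasianalytic
class} are determined by their series, so the approximants converge.
Convergence can also be obtained without the shift. Indeed,
$e^{M_1x}\tilde\varphi(x)\ge1$, so by Theorem 2 this product is within
$1/N$ of an expression (\ref{1}). That expression, multiplied by
$e^{-M_1x}$, tends uniformly to $\varphi$.

For Borel-summable series, the choice of $\tilde\varphi$ can be replaced
by a formula. Let $\gamma>1$ and $R>1$. Assume that $\varphi$ is
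holomorphic on the sector $0<|x|\le R$, $|\arg x|\le\gamma\pi/2$ of the
Riemann surface of the logarithm, and satisfies there {\it Watson's
condition}
\begin{equation}
\label{18}
\Bigl|\varphi(x)-\sum_{j<n}b_jx^j\Bigr|\le B_0B_1^n\,n!\,|x|^n
\qquad(n=0,1,2,\ldots)\;.
\end{equation}
Assume also that $\varphi\ge\eta>0$ on $[0,1]$. Put
$$
F(y)\equiv\varphi(y^\gamma)\;,\qquad
F_N(y)\equiv\sum_{j<N}b_jy^{\gamma j}\;,\qquad
\varepsilon\equiv(eB_1N)^{-1/\gamma}\;,
$$
with $N$ large. In the half-disk ${\rm Re}\,y\ge0$,
$|y|\le R^{1/\gamma}$, we have $|F|\le B_0$, and
$|F-F_N|\le B_0e^{-N}$ wherever $|y|\le\varepsilon$. The function
$\psi(y)\equiv(2/\pi)\arctan(\varepsilon/y)$ is holomorphic in the right
half-plane. Its real part lies between zero and one, and has boundary
value one on the segment $(-i\varepsilon,i\varepsilon)$ and zero on the
rest of the imaginary axis. Following Carleman's method [17], set
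$\tilde F\equiv F_N$ for $0\le y<\varepsilon$, and
\begin{equation}
\label{19}
\tilde F(y)\equiv\frac1{2\pi i}\int_{i\varepsilon}^{-i\varepsilon}
F_N(\xi)\,e^{N[\psi(\xi)-\psi(y)]}\,\frac{d\xi}{\xi-y}
\qquad(\varepsilon\le y\le1)\;.
\end{equation}
By Cauchy's formula, the same integral with $F$ in place of $F_N$, taken
round the whole half-disk, equals $F(y)$. In the difference of the two
integrals, the numerator is at most $B_0e^{-N\psi(y)}$ on the imaginary
axis, where $\psi(y)\ge(2/\pi)\arctan\varepsilon$. On the arc,
$|\psi(\xi)|\le(2/\pi)\varepsilon R^{-1/\gamma}+O(\varepsilon^3)$, so the
numerator is at most $B_0e^{-cN\varepsilon}$. Also
$|\xi-y|\ge\varepsilon$ throughout. Hence
\begin{equation}
\label{20}
\|\tilde F-F\|\le C\exp\left(-cN^{1-1/\gamma}\right)\;.
\end{equation}

To estimate $E_m$, consider $\chi(u)\equiv\varphi(u^2)$ for $0<u\le1$.
Subtract the first $\lceil n/2\rceil$ terms of its series, which does not
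change $\chi^{(n)}$. Cauchy's estimate on the disk of radius $cu$ about
$u$, together with Eq.~(\ref{18}), gives
$|\chi^{(n)}(u)|\le C^{n+1}(n!)^{3/2}$. The series of $\chi$ is even, so
$\chi$ extends to an even smooth function on $[-1,1]$ with the same
bounds. Such Gevrey bounds are preserved under composition with an
analytic function, so they hold for $\ln\chi$ as well. Jackson's theorem
[18] bounds the error of approximation by polynomials of degree $2m$ by
$(C/m)^n\max|(\ln\chi)^{(n)}|$, for $n\le m$. The best polynomial is
even, and the choice $n=\lfloor cm^{2/3}\rfloor$ yields
$E_m\le C\exp(-cm^{2/3})$.

Now take $m\equiv\lceil N^{3(\gamma-1)/(2\gamma)}\rceil$, and let $P$
interpolate $\ln\tilde F(x^{1/\gamma})$ at the $m+1$ Chebyshev points of
$[0,1]$. The Lebesgue constant is $O(\ln m)$. Hence $\|P-\ln\varphi\|$
obeys a bound of the form (\ref{20}), and Theorem 1 applies to $P$.

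\vskip 2mm
{\bf Theorem 4.} {\it Let $\varphi$ be positive on $[0,1]$ and satisfy
condition (\ref{18}). For large $N$, the above construction turns the
first $N$ coefficients into an approximant (\ref{16}) of depth
$O(N^{3(\gamma-1)/(2\gamma)})$ with}
$$
\|\ln\varphi_k^*-\ln\varphi\|\le C\exp\left(-cN^{1-1/\gamma}\right)\;.
$$

\vskip 2mm
Finally, let $x$ be time, with the past in $[-1,0]$ and the prediction
horizon $[0,1]$. Suppose that $\ln\varphi$ is holomorphic and bounded by
$H$ in a given bounded simply connected domain $\Omega\supset[-1,1]$. Let
the data be the exact values at any $N$ distinct past times. For two
compatible functions, the difference of the logarithms is bounded by $2H$
and vanishes at these times. Map $\Omega$ conformally onto the unit disk.
The pseudohyperbolic distances between the images of points of $[-1,1]$
are at most some $\vartheta<1$. Division by the Blaschke product with the
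$N$ zeros gives $\rho\le H\vartheta^N$. Moreover $E_m\le Ce^{-cm}$, by
Bernstein's theorem on analytic functions [18]. Equation (\ref{17}) with
$m=N$ gives the last result.

\vskip 2mm
{\bf Theorem 5.} {\it For such time series, any $N$ distinct past values
determine a forecast (\ref{16}) of depth $O(N)$ whose error on the whole
horizon is at most $Ce^{-cN}$. The constants depend only on $\Omega$ and
$H$, and not on the observation times.}

\vskip 2mm
If $\Omega$ contains a disk $|x|\le R$ with $R>3$, one can simply take
for $P$ the Lagrange polynomial of the logarithms of the data. Hermite's
remainder formula then gives
$\|P-\ln\varphi\|\le HR\,2^N/(R-1)^{N+1}$.

\section{Conclusion}

The nested exponential form of Ref.~[1] is sufficient for extrapolation
whenever the data are, once its controllers are chosen differently. These
are results on convergence and on asymptotic order, and their limits
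should be kept in mind. The constant $C$ that the proof gives in Theorem 1
is enormous. The function is encoded in exponentially small corrections to
the controllers, so evaluation requires high precision, and no practical
advantage over polynomials or Pad\'e approximants is claimed. The
approximants do not match the series order by order. The depth estimates
refer to the shifted variable, and no rate is proved for Theorem 2. The
five questions have the following answers.

\vskip 2mm
(1) In general they do not. Equation (\ref{2}) exhibits an error that no
increase of the order removes.

\vskip 2mm
(2) On a compact interval of the positive axis, $O(m)$ exponentials give
relative error $e^{-m}$. This order of depth is optimal when the
controllers depend continuously on the polynomial.

\vskip 2mm
(3) The limits are exactly the continuous nonnegative functions that
start at one and never cross that level.

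\vskip 2mm
(4) For a compact class of smooth positive functions, convergence can be
achieved exactly when the series determines the function. As the depth
grows, the error approaches at most twice the smallest worst-case error of
any method. Under Watson's condition, an explicit construction gives the
error $O(\exp(-cN^{1-1/\gamma}))$.

\vskip 2mm
(5) For analytic time series with exact data, the error decreases
geometrically in the number of observations, with linear depth and for
every choice of past times. For inexact data, the general bound
(\ref{17}) applies.

\end{document}
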